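\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{\noindent}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf Exponentially many independent rational curves\\ on the quintic three-fold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\nt {\bf 1. Introduction.} In 1969 Griffiths found that the difference of two lines on a quintic three-fold, though homologous to zero, may have no multiple that is algebraically equivalent to zero \cite{Gr}. Clemens then used rational curves of unbounded degree to show that the one-cycles on a very general quintic, modulo algebraic equivalence, form a group of infinite rank \cite{Cl}. His proof led him to conjecture that there are finitely many rational curves of each degree \cite{Cl2}. Their numbers were predicted by Candelas, de la Ossa, Green and Parkes \cite{COGP}, and the prediction grows roughly like $1980^d$.

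\medskip

The mirror theorem of Givental \cite{Gi}, Lian-Liu-Yau \cite{LLY} and Bertram \cite{Be} confirms this prediction for the virtual counts. But a virtual count does not tell us how the curves are permuted when the quintic moves, nor how many different classes of cycles they represent. For lines both answers are known. Harris proved that monodromy permutes the $2875$ lines arbitrarily \cite{Ha}, and together with Griffiths' theorem this makes them linearly independent modulo algebraic equivalence.

\medskip

In this paper we will show that the same two properties hold in every degree, for a set of curves whose size is exponential in the degree. We work over $\CC$, and call a smooth rational curve on a three-fold {\bf rigid} if its normal bundle is $\OO(-1)\oplus\OO(-1)$. Let:
$$N_d := 6\cdot 54^{\lceil d/2\rceil}\cdot 24^{\lfloor d/2\rfloor}$$
which is $6\cdot 36^d$ for even $d$ and $9\cdot 36^d$ for odd $d$.

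\medskip

\nt {\bf The Monodromy Theorem:} For every $d\ge 1$, a general quintic three-fold contains $N_d$ distinct rigid smooth rational curves $C_1,\dots,C_{N_d}$ of degree $d$ such that every permutation of them is induced by a loop in the space of smooth quintics.

\medskip

\nt {\bf The Independence Theorem:} On a very general quintic, these $N_d$ curves are linearly independent modulo algebraic equivalence.

\medskip

An upper bound comes from the ``linear'' space $\PP^4_d$ of maps which underlies the proofs of the mirror theorem. We get the following quantitative form of Clemens' theorem.

\medskip

\nt {\bf The Growth Theorem:} Let $\rho_d$ be the rank, modulo algebraic equivalence, of the group generated by all rational curves of degree $d$ on a very general quintic. Then for every $d\ge 1$:
$$6\cdot 36^d \ \le\ \rho_d\ \le\ 5\cdot 3125^d$$

The curves of Clemens, and the rigid curves of every degree found by Katz \cite{Ka2}, are deformations of smooth rational curves on a K3 surface. Such a curve is determined by its class in a lattice, so one surface supplies only polynomially many of bounded degree. Voisin extended Clemens' theorem to the general member of any non-rigid family of Calabi-Yau three-folds, using curves of unrestricted genus \cite{Vo}. We know of no earlier exponential lower bound for the rank, or for the degree of a symmetric group occurring in the monodromy.

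\medskip

We will also use a K3 surface, but our curves cross it instead of lying in it. Degenerate the quintic to the union of a quadric and a cubic, meeting along a K3 surface $S$. Lines in the two components define two self-correspondences of $S$, and a chain of $d$ lines is a point of their $d$-fold alternating composition. The difficulty is that a fixed number of parameters must serve for all $d$, so Bertini's theorem cannot be applied afresh to each new line. Two numerical arguments replace it. The first shows that each new line ramifies more than all the previous lines can absorb, which makes the space of chains irreducible. The second uses the Hodge index theorem to show that a general chain is determined by its endpoints. Both depend only upon six integers, which we compute in \S 2.

\medskip

Several ingredients are borrowed. The degeneration was used by Katz to count lines \cite{Ka}, and other degenerations were used to construct curves on the quintic by Nishinou \cite{Ni} and Zahariuc \cite{Za}. Self-correspondences of Calabi-Yau manifolds defined by lines were introduced by Voisin \cite{Vo2}. The search for a new branch divisor in Lemma 3.1 is modelled on the Galois theory of iterated polynomials \cite{Od}, and Lemma 3.2 is a ping-pong argument in the hyperbolic space familiar from the dynamics of surfaces \cite{Ca}. The idea in \S 5 of detecting a cycle at a point where two curves come together is due to Clemens \cite{Cl}.

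\medskip

{\bf Note:} We do not prove Clemens' finiteness conjecture (see \cite{JK,BF} for low degrees), and we do not assume it. Nor do we determine the exact growth rate of $\rho_d$. Our curves are only some of the rational curves of degree $d$, and $36$ is a little less than the square root of the predicted rate for all of them.

\bigskip

\nt {\bf 2. Two Correspondences on a K3 Surface.} Fix very general forms $F_2,F_3,G_3$ on $\PP^4$ of degrees $2,3,3$, and let:
$$V_{\rm q} = \{F_2=0\},\quad V_{\rm c} = \{F_3=0\},\quad S = V_{\rm q}\cap V_{\rm c},\quad \Gamma = S\cap\{G_3=0\}$$
Then $S$ is a K3 surface and $\Gamma$ is a smooth connected curve of degree $18$. By the Noether-Lefschetz theorem, ${\rm Pic}(S)$ is generated by the hyperplane class $h$, with $h^2=6$. In particular $S$ contains no lines, and all of its hyperplane sections are integral.

\medskip

\nt {\bf Definition:} A {\bf step} from $x$ to $x'$ is one of the following.

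\medskip

(Type c) A line $\ell\subset V_{\rm c}$ with an ordering $\ell\cap V_{\rm q} = x+x'$.

\medskip

(Type q) A line $\ell\subset V_{\rm q}$ with an ordering $\ell\cap V_{\rm c} = x+x'+w$, where $w\in\Gamma$.

\medskip

The steps of each type form a projective scheme $\Sigma$ with two maps $x,x':\Sigma\to S$. Exchanging $x$ and $x'$ is an involution of $\Sigma$, which we call {\bf reversal}. We write $h$ and $h'$ for the two pull-backs of the hyperplane class.

\medskip

\nt {\bf Proposition 2.1:} For each of the two types:

\medskip

(a) $\Sigma$ is a smooth connected surface and $x:\Sigma\to S$ is finite, of degree $\delta$.

\medskip

(b) All but finitely many fibers of $x$ have at least $\delta-1$ points.

\medskip

(c) The monodromy group of $x$ is the full symmetric group. Its sign character defines a double cover of $S$ branched exactly along the (reduced) branch curve $\Delta$ of $x$.

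\medskip

(d) We have $x_*h' = \delta r h$ and $x_*K_\Sigma = [\Delta] = bh$, where:
$$(\delta,r,b) = (6,4,30)\ \mbox{ for type c},\qquad (\delta,r,b) = (18,3,84)\ \mbox{ for type q}$$

{\bf Proof:} We begin with (a) and (b) for type c. The lines in $V_{\rm c}$ form a smooth connected surface \cite{CG}, and $\Sigma$ is the preimage of the general quadric $V_{\rm q}$ in the universal line. So $\Sigma$ is smooth and connected by Bertini. Expand $F_3 = f_1+f_2+f_3$ in affine coordinates centered at $x\in S$. The fiber over $x$ is the intersection of the conic $f_2$ and the cubic $f_3$ in the plane $f_1=0$, and these two curves are arbitrary when $F_3$ varies. The intersection is infinite only in codimension five. It has fewer than five points only in codimension at least two, because on a smooth conic $f_3$ is an arbitrary binary sextic, while a general cubic meets a conic of rank two in six distinct points. Since $S$ has dimension two, (a) and (b) follow, with $\delta=6$.

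\medskip

For type q, let $L$ be the scheme of all $(\ell,x,x',w)$ as in the definition, without the condition $w\in\Gamma$. On the smooth five-fold of triples $(\ell,x,w)$ with $x,w\in\ell\subset V_{\rm q}$, it is the zero scheme of a general section of the globally generated bundle with fibers $H^0(x+w,\OO(3))$. So $L$ is a smooth three-fold.

The fiber $L_x$ over $x\in S$ is a flat double cover of the conic of lines through $x$. At most two of these lines are tangent to $S$ at $x$. Away from them, $w$ identifies $L_x$ with an open subset of the integral curve $S_x := S\cap T_xV_{\rm q}$. Thus every $L_x$ is integral, $L$ is connected, and Bertini shows that $\Sigma = w^{-1}(\Gamma)$ is smooth and connected. Since $\Gamma$ contains no $S_x$, the map $x:\Sigma\to S$ is finite of degree $18$.

For general $x$, the curve $S_x$ is a general cubic section of a quadric cone through its vertex. So its only singularity is a node at $x$, and $L_x$ is its normalization. The cubics $G_3$ with fewer than $17$ distinct zeroes on $L_x$ then have codimension at least two. Indeed, a triple zero or two double zeroes away from the node are conditions of codimension two, since subschemes of length at most four impose independent conditions on cubics, and a general cubic through the node has only simple zeroes on $L_x$. For the remaining $x$, which lie on a curve, such cubics have codimension at least one. This proves (b).

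\medskip

By (b), small loops around $\Delta$ act as transpositions. They generate the monodromy group because $S$ is simply connected, and a transitive group generated by transpositions is symmetric. This proves (c). Since $K_S=0$, the class $K_\Sigma$ is the ramification divisor, and (b) also gives $x_*K_\Sigma=[\Delta]$.

\medskip

For (d), let $\sigma$ be the Pl\"ucker class. If a point of $\ell$ has hyperplane class $h$, the linear forms on $\ell$ vanishing at that point make up a line bundle of class $\sigma-h$. The divisor where two such points agree has class $h+h'-\sigma$.

In type c, the nowhere zero section $F_2|_\ell$ spans the product of two of these line bundles, so $h+h'=2\sigma$. The surface of lines has canonical class $\sigma$ with $\sigma^2=45$ \cite{CG}, and $\Sigma$ is its double cover ramified along $x=x'$. Hence $K_\Sigma=2\sigma=h+h'$ and $(h+h')^2=360$. As $h^2=h'^2=36$ on $\Sigma$, we get:
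$$h\cdot h' = 144 \quad\mbox{and}\quad K_\Sigma\cdot h = 180$$

In type q, we have in the same way $h+h'+h_w=3\sigma$ on $L$. The lines in $V_{\rm q}$ form a $\PP^3$ on which $\sigma$ is twice the hyperplane class, and $L$ is a cover of degree six, ramified where two of the three points agree. Hence $K_L=-2\sigma+3\sigma=\sigma$ and $(3\sigma)^3=1296$. Each of the six products like $h^2h_w$ equals $36$, so $hh'h_w=108$. On the divisor $\Sigma\in|3h_w|$ we get:
$$h\cdot h' = 324\quad\mbox{and}\quad K_\Sigma\cdot h = (\sigma+3h_w)\cdot 3h_w\cdot h = 180+324=504$$
In each case these two numbers are $6\delta r$ and $6b$, which gives (d).

\bigskip

\nt {\bf 3. Chains of Lines.}

\medskip

\nt {\bf Definition:} A {\bf path} of length $k$ is a sequence of steps, from $x_0$ to $x_1$, from $x_1$ to $x_2$, and so on up to $x_k$. It is {\bf reduced} if no step is followed by its own reversal. It is a {\bf chain} if the types of the steps alternate.

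\medskip

We write $\ell_j,\Sigma_j,\Delta_j,\delta_j,r_j,b_j$ for the data attached to the $j$th step, and $h_j:=x_j^*h$. The paths with a given sequence of types form the fiber product:
$$\Sigma_1\times_S\Sigma_2\times_S\cdots\times_S\Sigma_k$$
Each $x_j$ maps this scheme to $S$ by a tower of base changes of the maps in Proposition 2.1. So $x_j$ is finite, flat and generically \'etale, and the fiber product is a reduced Gorenstein surface with dualizing class $\sum K_{\Sigma_j}$. Each irreducible component maps onto each $\Sigma_j$, so the self-intersections $h_j^2$ all agree on it. On a component, or on a union of components, we normalize the intersection form by setting:
$$\la\alpha,\beta\ra := (\alpha\cdot\beta)/h_0^2$$

We let $M_k$ denote either of the two fiber products that parametrize chains of length $k$, and set $M_0:=S$. By Proposition 2.1(d) and the projection formula, the following hold on $M_k$ for $i<j$:
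\begin{equation}
\la h_i,h_j\ra = r_{i+1}\cdots r_j\quad\mbox{and}\quad \la h_i,K_{\Sigma_j}\ra = \frac{b_j}{\delta_j}\,r_{i+1}\cdots r_{j-1}
\end{equation}

The next two lemmas give us control over chains of every length.

\medskip

\nt {\bf Lemma 3.1:} $M_k$ is irreducible, and the map $M_k\to M_{k-1}$ forgetting the last step has full symmetric monodromy group.

\medskip

{\bf Proof:} We use induction, the case $k=1$ being Proposition 2.1. By reversal, the lemma applies equally to the map forgetting the first step.

Let $k\ge 2$, and let $M'$ be the normalization of the irreducible surface of chains from $x_1$ to $x_{k-1}$. The choices of a first step and of a last step define two covers of $M'$, and each has full symmetric monodromy group by induction. It suffices to show that their joint monodromy group is the product of the two. If it is not, then by Goursat's lemma the two sign characters agree. By Proposition 2.1(c), the divisors:
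$$x_1^*\Delta_1\quad\mbox{and}\quad E:=x_{k-1}^*\Delta_k$$
on $M'$ then have the same components of odd multiplicity.

If $k=2$, this says that the branch curves of the two types coincide, which is false since $30\ne 84$.

Suppose $k\ge 3$, and let $R$ be the ramification divisor of $x_{k-1}:M'\to S$. Since $\Delta_k$ is reduced, a component of multiplicity $e$ in $E$ has multiplicity $e-1$ in $R$. Either $e=1$, and the component lies in $x_1^*\Delta_1$, or else $e\le 2(e-1)$. Therefore:
$$E\ \le\ x_1^*\Delta_1+2R$$
Now $R$ is a canonical divisor of $M'$, so adding the (effective) conductor to it gives the class $\sum_{j=2}^{k-1}K_{\Sigma_j}$. Put $c:=r_2\cdots r_{k-1}$ and intersect with the ample class $h_1$. Since $b_j/\delta_j\le 5$ and $r_j\ge 3$, formula (1) yields:
$$b_kc\ \le\ b_1+2\cdot 5c\left(\frac13+\frac19+\cdots\right) = b_1+5c$$
If $k$ is odd, then $b_1=b_k\ge 30$ and $c\ge 3$. If $k$ is even, then $c\ge 12$, $b_k\ge 30$ and $b_1\le 84$. The inequality $(b_k-5)c\le b_1$ fails in both cases, proving the lemma.

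\medskip

\nt {\bf Lemma 3.2:} A reduced path of length $k\ge 1$ which starts at a general point of $S$ does not end there.

\medskip

{\bf Proof:} Let $Y$ be an irreducible component of a fiber product whose general point is a reduced path. It suffices to prove that the numbers $c_j:=\la h_0,h_j\ra$ on $Y$ are strictly increasing, for then $h_k\ne h_0$ and the maps $x_0$ and $x_k$ are different.

We first claim that:
\begin{equation}
\la h_{j-1},h_j\ra = r_j\quad\mbox{and}\quad \la h_{j-1},h_{j+1}\ra\ge r_jr_{j+1}
\end{equation}
The normalized form is preserved by finite pull-backs, so the equality holds because $Y$ maps onto $\Sigma_j$. If steps $j$ and $j+1$ have different types, then $Y$ maps onto the irreducible surface $M_2$, and the inequality is an equality by (1). If they have the same type, then after reversing step $j$ we get a map from $Y$ onto an off-diagonal component of $\Sigma\times_S\Sigma$. There is only one such component, by Proposition 2.1(c). Subtracting the contribution of the diagonal, we find:
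$$\la h_{j-1},h_{j+1}\ra = \frac{6\delta^2r^2-6\delta}{6\delta^2-6\delta}\ \ge\ r^2$$
which proves (2).

\medskip

We have $c_0=1<c_1$. If the sequence is not strictly increasing, there is an index $j$ with $c_{j-1}\le c_j$ and $c_{j+1}\le c_j$. By the Hodge index theorem (on a resolution of $Y$), the form $(\alpha,\beta):=-\la\alpha,\beta\ra$ is positive definite on the numerical classes orthogonal to $h_j$. Put $r_-=r_j$ and $r_+=r_{j+1}$, and decompose:
$$h_0 = c_jh_j+u\quad\mbox{and}\quad h_{j\pm1} = r_\pm h_j+\sqrt{r_\pm^2-1}\ e_\pm$$
with $u$ and $e_\pm$ orthogonal to $h_j$. Then $|u|^2=c_j^2-1$ and $|e_\pm|=1$, and (2) says that $(e_+,e_-)\le 0$. The two inequalities $c_{j\pm 1}\le c_j$ become:
$$(u,e_\pm)\ \ge\ c_j\sqrt{\frac{r_\pm-1}{r_\pm+1}}\ \ge\ \frac{c_j}{\sqrt2}$$
since $r_\pm\ge 3$. Adding them, we get $\sqrt2\,c_j\le |u|\,|e_++e_-|<\sqrt2\,c_j$, a contradiction.

\medskip

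\nt {\bf Corollary 3.3:} (a) Distinct chains in $M_k$ starting at the same general point have distinct endpoints. The same is true with the two ends exchanged.

\medskip

(b) In a general chain, the points $x_0,\dots,x_k$ are distinct and do not lie on $\Gamma$, every line is transverse to $S$, and non-consecutive lines are disjoint.

\medskip

{\bf Proof:} For (a), follow one chain backwards to the place where the two first differ, and then follow the other one forwards. This is a reduced path, so Lemma 3.2 applies.

For (b), any part of a general chain is a general chain. So the $x_j$ are general points of $S$, and they are distinct by Lemma 3.2. The points of $\ell_j\cap S$ are therefore distinct, which is transversality. Lines of different types can only meet on $S$, so they meet only if they are consecutive.

Finally, suppose that $k\ge 3$ is odd and that $\ell_1$ meets $\ell_k$ for the general chain. By Lemma 3.1 they meet for every chain. Fix general choices of the first $k-1$ steps, so that $x_{k-1}\notin\ell_1$. The choices for the last step give at least six distinct lines, all in the plane spanned by $x_{k-1}$ and $\ell_1$. This plane must then lie in $V_{\rm q}$ or $V_{\rm c}$, which is impossible as both are smooth.

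\bigskip

From now on we fix $d$, and $M_d$ will denote the chains whose first step has type q. Let $M^\circ\subset M_d$ be the dense open set of smooth points where Corollary 3.3(b) holds. For $m\in M^\circ$, the union $Z=\ell_1\cup\cdots\cup\ell_d$ is a nodal curve of degree $d$ and arithmetic genus zero.

\medskip

\nt {\bf Definition:} A pair of linear forms $(A,B)$ {\bf caps} the chain $m\in M^\circ$ if:

\medskip

(a) $A$ vanishes at $x_0$ and at no other point of $Z\cap S$, and the hyperplane $A=0$ is not tangent to $S$ at $x_0$.

\medskip

(b) The same is true of $B$ at $x_d$.

\medskip

The capped chains $(m,A,B)$ form a dense open subset $J$ of a vector bundle of rank eight over $M^\circ$. So $J$ is smooth and irreducible of dimension ten, and it has a projection:
$$\varphi:J\to\CC^{10};\quad (m,A,B)\mapsto (A,B)$$

\nt {\bf Proposition 3.4:} The map $\varphi$ is generically finite of degree $N_d$, with full symmetric monodromy group. There is also a point of $J$ at which the fiber of $\varphi$ is locally ${\rm Spec}\ \CC[s]/(s^2)$.

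\medskip

{\bf Proof:} For general $A$, the curve $W=\{A(x_0)=0\}\subset M_d$ is integral, by Lemma 3.1 and Bertini. To choose a general $A$ and then a general $m\in W$ is the same as to choose a general $m$ and then a general $A$ vanishing at $x_0$. By Corollary 3.3(a), such an $A$ does not vanish at the starting point of any other chain with the same $x_d$. Thus $x_d$ maps $W$ birationally onto an integral curve $W'\subset\PP^4$. By (1), the degree of $W'$ is:
$$h_0\cdot h_d = 6\prod_{j=1}^d\delta_jr_j = N_d$$
The fiber of $\varphi$ over a general $(A,B)$ is identified with $W'\cap\{B=0\}$. The monodromy group of a general hyperplane section of an integral curve is the full symmetric group (\cite{ACGH}, III.1), so the first assertion follows by varying $B$ alone.

For the second, take $m$ and $A$ general as above. Both $x_0$ and $x_d$ are \'etale at $m$, so the tangent line to $W'$ at $x_d$ is a general tangent line to $S$ there. It contains no other point of $Z\cap S$, and it is not a flex line of $W'$ because $m$ is a general point of $W$. If $B$ is general among the forms vanishing on this line, then $(A,B)$ caps $m$, and $B(x_d)$ vanishes to order exactly two on $W$ at $m$.

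\bigskip

\nt {\bf 4. Smoothing the Chains.} Let $T=\CC\times\CC^{126}$ be the space of pairs $(t,G)$ with $G$ a quintic form, and consider the family of quintics:
$$X_{t,G} := \{F_2F_3=tG\}\subset\PP^4$$
We map $\CC^{10}$ to $T$ by $(A,B)\mapsto(0,ABG_3)$.

\medskip

\nt {\bf Lemma 4.1:} To each $(m,A,B)\in J$ is associated a germ of a complex manifold $H$ of the same dimension as $T$, a map $\pi:H\to T$ and a flat family of curves $Z_y\subset X_{\pi(y)}$, $y\in H$, with central member $Z$ lying over $(0,ABG_3)$, such that:

\medskip

(a) Where $t\ne 0$, the curve $Z_y$ is a smooth rational curve in the smooth locus of $X_{t,G}$, and $H$ is locally isomorphic to the relative Hilbert scheme.

\medskip

(b) The base change of $\pi$ to $\CC^{10}$ is the germ of $\varphi$ at $(m,A,B)$.

\medskip

(c) The germ associated to a nearby point of $J$ is the germ of $H$ at the corresponding point.

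\medskip

{\bf Proof:} The points of $Z\cap S$ are of two kinds. At the nodes $x_1,\dots,x_{d-1}$, the form $ABG_3$ does not vanish. There the total space of the family has local coordinates $(u,v,y_1,y_2,G)$ in which:
$$t=uv\quad\mbox{and}\quad Z=\{uv=y_1=y_2=0\}\ \mbox{ in its fiber}$$
The other points, which we call caps, are $x_0$, $x_d$ and the points $w$ of the steps of type q. At each cap exactly one of the factors $A,B,G_3$ vanishes, and it cuts out a smooth curve on $S$. So the family has the local equation:
$$uv=tg$$
where $(u,v,g,y)$ are coordinates on $\PP^4$ (depending upon $G$), and we name them so that $u=0$ is the component containing the line through the cap. Then $v$ is a coordinate on that line.

Take a thin neighborhood of $Z$ in the total space and blow up the ideal $(v,g)$ near each cap. This ideal is invertible away from $u=v=g=t=0$, so the blow-ups patch together and change nothing where $t\ne 0$. The line lifts to the chart:
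$$g=va,\quad u=ta$$
which has coordinates $(v,a,y,t,G)$. Let ${\cal Y}$ be a small neighborhood of the lifted curve, which we still call $Z$. Then ${\cal Y}\to T$ is flat, and it is a submersion except along $u=v=0$ near the nodes. Its fibers for $t\ne 0$ are open subsets of the smooth loci of the $X_{t,G}$.

Let $H$ be the germ at $Z$ of the relative Douady space of ${\cal Y}$ over $T$. The same ${\cal Y}$ serves for nearby points of $J$, which gives (c). Near a node, the projection from $Z$ to $\{uv=0\}$ is an isomorphism, so every flat deformation of $Z$ is locally a graph over $\{uv=t\}$. For $t\ne 0$ it is therefore smooth, and (a) follows.

\medskip

Now consider a deformation over any base on which $t=0$. It is a graph over $\{uv=0\}$ at each node. So it consists of deformations of the lines $\ell_j$, each in its own component $V_{\rm q}$ or $V_{\rm c}$, with consecutive lines continuing to meet on $S$. At a cap, a deformed line lifts to the chart above if and only if $g$ is divisible by $v$ on it, and then the lift is unique. This is the condition that $G$ vanish at the nearby point where the line meets $S$. When $G=A'B'G_3$ with $(A',B')$ near $(A,B)$, these conditions are:
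$$A'(x_0)=0,\quad B'(x_d)=0\quad\mbox{and}\quad G_3(w)=0\ \mbox{ for each }w$$
which are the equations of $J$. This proves (b).

\medskip

It remains to see that $H$ is smooth. The curve $Z$ is regularly embedded in its fiber of ${\cal Y}$, with a normal bundle ${\cal N}$ of rank two. Since $S$ is anticanonical in both components, the normal bundle of $\ell_j$ in its component has degree $\#(\ell_j\cap S)-2$, and the blow-up at each cap lowers this by one. So the degree of ${\cal N}|_{\ell_j}$ is the number of nodes on $\ell_j$ minus two. Hence $\deg{\cal N}=-2$ and $h^0({\cal N})=h^1({\cal N})=:k$.

By the usual obstruction theory (as in \cite{Ko}, I.2), $H$ is defined by $k$ equations in $T\times\CC^k$. By (b), their pull-backs define a smooth subspace of codimension $k$ in $\CC^{10}\times\CC^k$. Their differentials are therefore independent, so $H$ is smooth of the same dimension as $T$.

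\bigskip

Let ${\cal R}_k$ be the variety of tuples $(F,C_1,\dots,C_k)$, where $F$ is a quintic form and the $C_i$ are distinct rigid smooth rational curves of degree $d$ in the smooth locus of $\{F=0\}$. The map ${\cal R}_k\to\CC^{126}$ is \'etale. So each connected component of ${\cal R}_k$ is irreducible and dominates $\CC^{126}$.

\medskip

\nt {\bf Proof of the Monodromy Theorem:} Write $N=N_d$, and let $U\subset\CC^{10}$ be a dense Zariski open set over which $\varphi$ is finite and \'etale. Choose $(A,B)\in U$ and number the $N$ chains above it. Their curves $Z$ are distinct, since a capped chain can be read off from $Z$, $A$ and $B$.

By Lemma 4.1(b), $\pi$ is a local isomorphism at each of these chains. For small $t\ne 0$ we therefore get $N$ distinct smooth rational curves on $X_{t,ABG_3}$. Their normal bundles have degree $-2$ and no sections, so they are rigid. The resulting points of ${\cal R}_N$ lie in a single connected component ${\cal E}$.

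Along any compact path in $U$, the construction can be carried out continuously for a fixed small $t$, by Lemma 4.1(c). So ${\cal E}$ does not depend upon $(A,B)$, and by Proposition 3.4 it does not depend upon the numbering either. That is, ${\cal E}$ is stable under all permutations of the $N$ curves. Over a dense Zariski open set of smooth quintics, ${\cal E}$ is a connected finite cover. A path in this cover from a tuple to any reordering of it projects to the desired loop.

\bigskip

\nt {\bf 5. Algebraic Independence.} Let ${\cal E}_2\subset{\cal R}_2$ be the component containing the pairs $(F,C_1,C_2)$ that come from ${\cal E}$. By symmetry it contains all of the pairs $(F,C_i,C_j)$. We will write ${\cal E}^*$ and ${\cal E}_2^*$ for the open subsets where the quintic is smooth. The Monodromy Theorem reduces independence to a statement about a single pair:

\medskip

\nt {\bf Lemma 5.1:} There is no $n\ge 1$ such that $n(C_1-C_2)$ is algebraically equivalent to zero at every point of ${\cal E}_2^*$.

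\medskip

{\bf Proof:} Apply Lemma 4.1 at the special point of Proposition 3.4. Then $\pi$ is a finite map of degree two between smooth germs, so in suitable coordinates it is $(s,z)\mapsto(s^2,z)$. The pairs of curves $(Z_{(s,z)},Z_{(-s,z)})$ with $st\ne 0$ form a connected subset of ${\cal R}_2$. This subset includes the smoothings of two chains over a nearby point of $U$, so it lies in ${\cal E}_2$.

The branch divisor of $\pi$ is not $\{t=0\}$, because $\pi$ is unramified above $U$. At a general point of this divisor we therefore have $t\ne 0$. The quintic there is smooth or has a single node, since $(t,G)\mapsto F_2F_3-tG$ is a submersion and more singular quintics have codimension two. Take a small general disc through this point, transverse to the branch divisor, with coordinate $\tau$. We obtain quintics $X_\tau$, smooth for $\tau\ne 0$, whose monodromy $\mu$ on $H_3(X_\tau,{\bf Z})$ satisfies:
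$$(\mu-1)^2=0$$
by the Picard-Lefschetz formula. We also obtain curves $C_s\subset X_{s^2}$, and the $s$-disc is the relative Hilbert scheme near $C_0$.

Let ${\cal N}$ be the normal bundle of $C_0$ in $X_0$. Then $H^0({\cal N})$ is spanned by the derivative $\nu$ of $C_s$ at $s=0$. The obstruction $\theta\in H^1({\cal N})$ to moving $C_0$ to first order in $\tau$ is not zero, because $\tau=s^2$. Serre duality for $\wedge^2{\cal N}\cong\omega_{C_0}$ pairs these one-dimensional spaces perfectly, so:
$$\nu\wedge\theta\ne 0$$

Let $\Omega_\tau$ be the holomorphic three-form on the smooth locus of $X_\tau$ given by the Poincar\'e residue. Trivialize the family differentiably near $C_0$, so that the $\Omega_\tau$ are forms and the $C_s$ are spheres in one fixed manifold. Let $\gamma_s$ be the three-chain swept out by the $C_{\lambda s}$ for $-1\le\lambda\le 1$. Its boundary is $C_s-C_{-s}$. Define:
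$$\psi(s):=\int_{\gamma_s}\Omega_{s^2}$$
Then $\psi(-s)=-\psi(s)$, and $\psi$ is holomorphic for $s\ne 0$ by Griffiths' theorem on normal functions (see \cite{Vo3}, Chapter 7).

We claim that $\psi$ is not identically zero. Differentiate along the real axis, writing $\xi$ for the velocity field of the spheres and $\dot\Omega_\tau$ for the derivative in $\tau$. The moving boundary contributes the integrals of $\iota_\xi\Omega_{s^2}$ over $C_s$ and $C_{-s}$. These vanish, since the integrands have type $(2,0)$ and both curves are holomorphic in $X_{s^2}$. What is left is:
$$\psi'(s) = 2s\int_{\gamma_s}\dot\Omega_{s^2} = 4s^2\int_{C_0}\iota_\xi\dot\Omega_0+O(s^3)$$
The form $\dot\Omega_0$ is the sum of a $(3,0)$-form and the contraction of $\Omega_0$ with a Kodaira-Spencer form. That Kodaira-Spencer form projects to $\theta$ in $H^1({\cal N})$, while the $(1,0)$-part of $\xi$ projects to $\nu$. So the last integral is a nonzero multiple of $\nu\wedge\theta$, which proves the claim.

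\medskip

Suppose now that $n(C_s-C_{-s})$ is algebraically equivalent to zero for all $s\ne 0$. Then it bounds a three-chain contained in an algebraic surface, and $\Omega_{s^2}$ integrates to zero over such a chain. So for each $s$ there is a class $\alpha\in H_3(X_{s^2},{\bf Z})$ with:
$$n\psi(s)=\int_\alpha\Omega_{s^2}$$
On a small disc of nonzero values of $s$, one locally constant $\alpha$ works for uncountably many $s$, and hence for all. Continuing analytically through $j$ half-turns around $s=0$ gives:
$$(-1)^jn\psi(s)=\int_{\mu^j\alpha}\Omega_{s^2}$$
Since $\mu^2\alpha-2\mu\alpha+\alpha=0$, we get $4n\psi=0$, contradicting the claim.

\bigskip

\nt {\bf Proof of the Independence Theorem:} Given a family of cycles on a smooth projective family of varieties, the locus where the cycle is algebraically equivalent to zero is a countable union of closed subvarieties. This follows from the countability of the Chow varieties and the specialization of algebraic equivalence (\cite{Fu}, Chapters 10 and 20).

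Let $\Lambda\subset{\bf Z}^N$ be the group of vectors $(n_i)$ for which $\sum n_iC_i$ is algebraically equivalent to zero at every point of ${\cal E}^*$. Taking degrees shows that $\Lambda$ lies in the hyperplane $\sum n_i=0$. Since ${\cal E}^*$ is stable under the symmetric group, so is $\Lambda$. But the hyperplane is an irreducible representation over ${\bf Q}$. So if $\Lambda\ne 0$, then it contains $(n,-n,0,\dots,0)$ for some $n\ge 1$.

In that case $n(C_1-C_2)$ is algebraically equivalent to zero on the image of ${\cal E}^*$, which is open in the irreducible variety ${\cal E}_2^*$. It is then algebraically equivalent to zero on all of ${\cal E}_2^*$, contradicting Lemma 5.1.

Thus $\Lambda=0$. Each nonzero vector gives a relation only on a countable union of proper subvarieties of ${\cal E}^*$. Their images are not dense in $\CC^{126}$, and a very general quintic avoids them all.

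\bigskip

\nt {\bf 6. Using the Theorems.} The lower bound in the Growth Theorem is now proved, since $\rho_d\ge N_d\ge 6\cdot 36^d$.

\medskip

\nt {\bf Proof of the Upper Bound:} Let $\PP^4_d$ be the projective space of five-tuples $g=(g_0,\dots,g_4)$ of binary forms of degree $d$. The identity $F(g)=0$ consists of $5d+1$ equations of degree five on $\PP^4_d$. By B\'ezout's theorem (\cite{Fu}, Example 12.3.1), its solution set has at most $5^{5d+1}$ irreducible components. Every rational curve of degree $d$ on the quintic has the form $g_*[\PP^1]$ for a solution without base points. Two such solutions in the same component give algebraically equivalent cycles, so $\rho_d\le 5^{5d+1}$.

\medskip

The two bounds are close enough to show that new classes keep appearing at a definite rate:

\medskip

\nt {\bf Corollary 6.1:} For every $d\ge 1$, a very general quintic contains a rigid smooth rational curve of degree $d$, no nonzero multiple of which is algebraically equivalent to a combination of rational curves of degree at most $4d/9$.

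\medskip

{\bf Proof:} Since $3125^4<36^9$, we have $\sum_{1\le e\le 4d/9}5\cdot 3125^e<6\cdot 36^d\le N_d$.

\medskip

Finally, the Monodromy Theorem measures how hard it is to write one of our curves down. They all belong to a single component of ${\cal R}_1$, so:

\medskip

\nt {\bf Corollary 6.2:} For every $d\ge 1$, the variety of pairs $(F,C)$, with $C$ a smooth rational curve of degree $d$ on the quintic $F$, has an irreducible component which is generically finite of degree at least $N_d$ over the space of quintics. Its Galois group has the symmetric group on $N_d$ letters as a subquotient. In particular, these curves cannot be obtained from the coefficients of $F$ by solving successive equations of degree less than $N_d$.

\end{document}
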